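\documentclass[12pt,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Tighter global constraints on heavy neutrino mixing,\\ at tree level and at one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the non-unitarity matrix $\eta$ generated by any number of heavy Seesaw neutrinos, using the electroweak and flavour data available in 2026. The positivity of $\eta$ allows the fit to be solved in closed form, with guaranteed coverage in the Gaussian approximation. At tree level and 95\% CL we find $\eta_{ee}<8.1\cdot10^{-4}$, $\Tr\eta<1.2\cdot10^{-3}$ and $|\eta_{e\tau}|<7.1\cdot10^{-4}$. The best previous limits were $1.4\cdot10^{-3}$, $2.1\cdot10^{-3}$ and $8.8\cdot10^{-4}$. The preference for mixing with the electron drops to $0.9\sigma$. We then go beyond the tree-level approximation of those fits. For any number of pseudo-Dirac neutrinos with arbitrary masses, we prove a sharp matrix inequality between the non-decoupling correction to the $Z$ couplings and $\eta$. This correction can reverse the tree-level effect on the hadronic peak cross section. Nevertheless, $\eta_{ee}<8.7\cdot10^{-4}$ and $\Tr\eta<1.7\cdot10^{-3}$ hold for every spectrum and all perturbative Yukawa couplings once the enhanced one-loop terms are included. The existing limits on $\eta_{\tau\tau}$ and $|\eta_{\mu\tau}|$ are not improved.
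\end{abstract}

\maketitle

\section{Introduction}

Fermion singlets above the electroweak scale give the Standard Model (SM) neutrinos a mass through the Seesaw mechanism~\cite{Minkowski}. If lepton number is approximately conserved, their mixing with the SM flavours can be large even though this mass is tiny~\cite{MV,KS,MPW}. The light neutrino mixing matrix is then not unitary, and the deviation can be tested in weak decays and at the $Z$ pole~\cite{LL,NRT,MUV,AF}.

Fernandez-Martinez, Hernandez-Garcia and Lopez-Pavon~\cite{FHL} combined these tests in a global fit. At $2\sigma$ they bounded the mixing with the $e$, $\mu$ and $\tau$ flavours by $0.050$, $0.021$ and $0.075$. Blennow {\it et al.}~\cite{Blennow} later updated the data and calibrated the test statistic numerically. Their limits are, to our knowledge, the best available. Both fits prefer a non-zero mixing with the electron, and in the second one zero lies outside the 95\% CL interval.

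Both fits also treat the heavy neutrinos at tree level. This rests on Ref.~\cite{Loop}, which studied the model with three singlets and ruled out, for that model, the cancellation between tree and loop effects proposed in Ref.~\cite{Akhmedov}. However, some corrections to the $Z$ couplings grow with the heavy masses at fixed mixing~\cite{BKPS,IP}, and they can be sizable~\cite{Abada}. With an unspecified number of singlets they depend on an unlimited number of parameters, so a scan cannot settle their impact.

Here we obtain stronger limits and extend them to one loop. There are three ingredients. The first is a more constraining data set. The second is a linear estimator for each entry of the non-unitarity matrix, whose coverage and optimality can be proved. The third is an inequality that confines the loop corrections of an arbitrary spectrum to a simple region. No scan or simulation is involved, and the limits follow by hand from Table~\ref{tab:obs}.

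Section~\ref{sec:param} defines the parameters and proves the inequality. Section~\ref{sec:obs} collects the measurements. The limits are derived in Section~\ref{sec:res} and compared with earlier work in Section~\ref{sec:sum}.

\section{Parametrizations}
\label{sec:param}

Let $\Theta$ be the $3\times n$ matrix of mixings between the SM flavours and $n$ heavy neutrinos with masses $M_i>M_Z$. The light neutrinos enter charged currents through $(I-\eta)U$, where $U$ is unitary and~\cite{Broncano,FHL}
\begin{equation}
\eta=\tfrac12\Theta\Theta^\dagger ,\qquad \eta_{\alpha\alpha}\ge0,\qquad
|\eta_{\alpha\beta}|\le\sqrt{\eta_{\alpha\alpha}\eta_{\beta\beta}} .
\label{eq:eta}
\end{equation}
This is the general Seesaw (G-SS) of Refs.~\cite{FHL,Blennow}. We work to first order in $\eta$, and our tree-level limits assume nothing else about the heavy sector.

For the one-loop limits we take the lepton number conserving limit, which protects the light masses when $\eta$ is observable~\cite{KS,MPW}. The states that mix are then Dirac fermions,
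\begin{equation}
\mathcal L\supset-M_i\overline{N_i}N_i-\left(Y_{\alpha i}\overline{L_\alpha}\tilde\phi N_{Ri}+\mathrm{h.c.}\right),
\qquad \Theta=\frac{v}{\sqrt2}YM^{-1},
\end{equation}
with $v=246$~GeV. Their number, masses and flavour structure are arbitrary. We call $y^2$ the largest eigenvalue of $Y^\dagger Y$ and require $y^2\le6\pi$, following the perturbativity criterion of Ref.~\cite{FHL}.

We keep the two kinds of enhanced one-loop terms at dimension six. Relative to $\eta$ they are of order $y^2/16\pi^2$ and $g^2\ln(M_i/M_W)/16\pi^2$. Terms of relative order $g^2/16\pi^2$ with neither enhancement are dropped. They are comparable to the SM corrections to the tree-level coefficients, which Refs.~\cite{FHL,Blennow} also drop.

At this order we define $\eta$ through the flavour-dependent charged current coupling at zero momentum. Every flavour-dependent correction to this coupling begins and ends with a Yukawa vertex on the open lepton line. Hence $\eta=\frac12\Theta(1+\Delta)\Theta^\dagger$, with $\Delta$ Hermitian and of one-loop order. Up to two-loop terms, Eq.~(\ref{eq:eta}) therefore holds for the renormalized mixing $\Theta(1+\Delta/2)$. This is the mixing that we constrain. It also absorbs the running due to the top Yukawa coupling.

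\subsection{Corrections quartic in the Yukawa couplings}

These corrections are contained in known one-loop calculations~\cite{BKPS,IP,ZZ,CKM}. We derive them in a form that displays their positivity. The gauge fields can be treated as constant backgrounds and the scalars as massless. Integrating out the $N_i$ at fixed momentum $k$ gives
\begin{equation}
\mathcal L=\frac{2}{v^2}\,\overline O\,\slashed k\,a(-k^2)\,O,\qquad
a(Q^2)=\Theta\frac{M^2}{Q^2+M^2}\Theta^\dagger ,
\label{eq:nonlocal}
\end{equation}
where $O=\tilde\phi^\dagger L=v\nu/\sqrt2-G^+\ell+\dots$ The terms of order $Y^4$ have two insertions of $a$. We write the $Z$ coupling of a left-handed fermion as $g_L\bar f\slashed{\mathcal Z}f$, with $g_L=T_3-Q_fs_W^2$ in the SM.

\emph{The $Z\ell\ell$ vertex.} The Goldstone boson $G^-$ has the same $Z$ charge as $\ell_L$. The diagrams in which the $Z$ couples to $G^-$ thus cancel against the wave function renormalization, and only the insertion on the internal neutrino remains. Eliminating $\nu$ from Eq.~(\ref{eq:nonlocal}) gives
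\begin{equation}
-\frac{2}{v^2}(G^-\bar\ell)\,a\slashed k\left(\slashed k+\tfrac12\slashed{\mathcal Z}\right)^{-1}\slashed k a\,(G^+\ell)
\;\supset\;\frac1{v^2}(G^-\bar\ell)\,a^2\slashed{\mathcal Z}\,(G^+\ell).
\end{equation}
Closing the Goldstone loop supplies $\int dQ^2/16\pi^2$. The charged lepton couplings $g_L$ are therefore shifted by the flavour matrix
\begin{equation}
X=\frac{1}{16\pi^2v^2}\int_0^\infty dQ^2\,a(Q^2)^2 .
\label{eq:X}
\end{equation}

\emph{The $\rho$ parameter.} The neutrino propagator is multiplied by $b=(1+a)^{-1}$. The lepton loop has the flavour factor $\Tr(b^2+1)$ for $W^3$ and $\Tr(2b)$ for $W^1$. Their difference is $\Tr(1-b)^2\simeq\Tr a^2$. After the angular average, the chiral trace of $\slashed k\slashed W\slashed k\slashed W/k^4$ equals $W^2/Q^2$. The difference thus adds $-(g^2/8)(W^3)^2\int dQ^2\,\Tr a^2/16\pi^2$ to the mass term $(g^2v^2/8)(W^3)^2$, so that
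\begin{equation}
\Delta\rho=\Tr X .
\end{equation}

\emph{The box.} For constant lepton fields, the kinetic operator of the Higgs doublet is $k^2\delta_{rs}+k\cdot j_{rs}$. Here $j^\mu_{rs}=(2/v^2)\overline{L^r}\gamma^\mu aL^s$ and $r,s$ are $SU(2)$ indices. The second-order term of its determinant is $-\int dQ^2\,j_{rs}\cdot j_{sr}/128\pi^2$. We compare the terms with $r\ne s$ to the Fermi interaction, whose coefficient is $-2/v^2$. The amplitude of $\ell_\alpha\to\ell_\beta\nu\bar\nu$ is then multiplied by $1-\eta_{\alpha\alpha}-\eta_{\beta\beta}+B_{\alpha\beta}$, with
\begin{equation}
B_{\alpha\beta}=\frac{1}{32\pi^2v^2}\int_0^\infty dQ^2\,a_{\alpha\alpha}\,a_{\beta\beta}.
\label{eq:B}
\end{equation}

\subsection{Logarithmic corrections}

The logarithms depend on $\Lambda=\frac12\Theta\ln(M/M_W)\Theta^\dagger$. We take them from Coy and Frigerio~\cite{CF}. In the Warsaw basis, the flavour-dependent terms that we need from their Eqs.~(10), (12) and (16) are
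\begin{equation}
\begin{gathered}
v^2\big(C_{Hl}^{(1)}+C_{Hl}^{(3)}\big)=-\frac{17g^2+g'^2}{48\pi^2}\Lambda,\qquad
v^2C^{(3)}_{lq}=\frac{g^2}{48\pi^2}\Lambda,\\
v^2C_{ll}^{\alpha\beta\beta\alpha}=\frac{g^2}{48\pi^2}(\Lambda_{\alpha\alpha}+\Lambda_{\beta\beta})\quad(\alpha\ne\beta).
\end{gathered}
\end{equation}
The first of these shifts $g_L$ for the charged lepton $\alpha$ by
\begin{equation}
\lambda_\alpha=\frac{17g^2+g'^2}{96\pi^2}\Lambda_{\alpha\alpha}=0.0078\,\Lambda_{\alpha\alpha}.
\end{equation}
The other two act equally on leptonic and semileptonic decays and are included in our definition of $\eta$. The on-shell $W$ coupling is consequently $1-\eta_{\alpha\alpha}+g^2\Lambda_{\alpha\alpha}/48\pi^2$. At dimension six, $SU(2)$ invariance equates its shift to $\delta g_L^\nu-\delta g_L^\ell$. With $X_\alpha\equiv X_{\alpha\alpha}$ we obtain
\begin{equation}
\delta g_L^{\ell_\alpha}=X_\alpha+\lambda_\alpha,\qquad
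\delta g_L^{\nu_\alpha}=-\eta_{\alpha\alpha}+X_\alpha+1.12\,\lambda_\alpha .
\label{eq:dg}
\end{equation}

The terms proportional to $\Tr\Lambda$ in Ref.~\cite{CF} come from gauge boson self-energies and amount to an $S$ parameter~\cite{PT}. A neutrino loop with threshold $M$ contributes $\ln M^2/6\pi$ to $S$, and the light--heavy loops have weight $2\sum_\alpha|\Theta_{\alpha i}|^2$. Hence
\begin{equation}
S=\frac{4}{3\pi}\Tr\Lambda,\qquad \frac{\alpha S}{4(c_W^2-s_W^2)}=0.20\,\lambda_+ ,
\label{eq:S}
\end{equation}
where $\lambda_+=\sum_\alpha\lambda_\alpha$. Similarly we write $X_+=\Tr X$.

\subsection{Range of the loop parameters for an arbitrary spectrum}

The heavy sector enters the flavour conserving observables only through $\eta_{\alpha\alpha}$, $X_\alpha$, $\lambda_\alpha$ and $B_{\alpha\beta}$. For any $n$ and any masses,
\begin{equation}
0\le X\le\frac{y^2}{16\pi^2}\,\eta\quad\text{as matrices},\qquad
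0\le B_{\alpha\beta}\le\tfrac12\sqrt{X_\alpha X_\beta}.
\label{eq:ineq}
\end{equation}
To prove this, let $F(Q^2)=M/(Q^2+M^2)$. This diagonal matrix satisfies $\int_0^\infty F^2dQ^2=I$ whatever the masses are. Since $a=(v/\sqrt2)\,\Theta FY^\dagger=(v/\sqrt2)\,YF\Theta^\dagger$,
\begin{equation}
X=\frac1{32\pi^2}\int_0^\infty dQ^2\;\Theta F\,Y^\dagger Y\,F\Theta^\dagger .
\end{equation}
Inserting $0\le Y^\dagger Y\le y^2I$ gives the first inequality. For the second, apply the Schwarz inequality to Eq.~(\ref{eq:B}) and use $a_{\alpha\alpha}\ge0$ and $a_{\alpha\alpha}^2\le(a^2)_{\alpha\alpha}$.

The upper bound on $X$ is attained for every $\eta$. Take the columns of $Y$ to be $y$ times the unit eigenvectors of $\eta$ with non-zero eigenvalue, and choose the $M_i$ to reproduce those eigenvalues. Then $Y^\dagger Y=y^2I$ and equality holds.

No upper limit on the masses is needed for the logarithms either. From $\ln t\le t-1$ with $t=e^{-13.8}M_i^2/M_W^2$ we have $\ln(M_i/M_W)\le6.4+t/2$. Moreover $\sum_i|\Theta_{\alpha i}|^2M_i^2\le y^2v^2/2$, so
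\begin{equation}
\Lambda_{\alpha\alpha}\le6.4\,\eta_{\alpha\alpha}+e^{-13.8}\frac{y^2v^2}{8M_W^2}.
\end{equation}
For $y^2\le6\pi$ the last term adds less than $2\cdot10^{-7}$ to $\lambda_\alpha$, which is below our rounding. All perturbative models thus lie in the region
\begin{equation}
0\le X_\alpha\le0.12\,\eta_{\alpha\alpha},\qquad
0\le\lambda_\alpha\le0.05\,\eta_{\alpha\alpha},\qquad
0\le B_{\alpha\beta}\le\tfrac14(X_\alpha+X_\beta).
\label{eq:region}
\end{equation}

\section{Observables}
\label{sec:obs}

We group the measurements into the eight quantities of Table~\ref{tab:obs}. Each $d_k$ is the relative deviation from the SM, except $d_8$, which is the deviation from CKM unitarity. The tree-level coefficients are those of Ref.~\cite{Blennow}. As in Ref.~\cite{FHL}, all errors are treated as Gaussian.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
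$k$ & Observable & Measurement & SM & $10^3d_k$ & $(A_{ke},A_{k\mu},A_{k\tau})$\\
\hline\hline
1 & $M_W$ [GeV] & $80.3625(77)$ & $80.3559(62)$ & $0.082\pm0.123$ & $(0.20,\,0.20,\,0)$\\
2 & $s^2_{\rm eff}$ & $0.231496(127)$ & $0.231505(60)$ & $-0.04\pm0.607$ & $(-1.40,\,-1.40,\,0)$\\
3 & $\Gamma_Z$ [GeV] & $2.4955(23)$ & $2.4942(7)$ & $0.52\pm0.96$ & $(1.08,\,1.08,\,-0.27)$\\
4 & $\sigma^0_{\rm had}$ [nb] & $41.480(33)$ & $41.492(8)$ & $-0.29\pm0.82$ & $(0.50,\,0.50,\,0.53)$\\
5 & $R_{\mu e}$ & $1.00037(61)$ & 1 & $0.37\pm0.61$ & $(1,\,-1,\,0)$\\
6 & $R^\ell_\tau$ & $1.00170(129)$ & 1 & $1.70\pm1.29$ & $(0.5,\,0.5,\,-1)$\\
7 & $R^h_{\tau\mu}$ & $0.9940(36)$ & 1 & $-6.0\pm3.6$ & $(0,\,1,\,-1)$\\
8 & $\Delta_{\rm CKM}$ & $-0.00148(53)$ & 0 & $-1.48\pm0.53$ & $(0,\,2,\,0)$\\
\hline
\end{tabular}
\caption{Input of the fit. At tree level the expectation of $d_k$ is $\sum_\alpha A_{k\alpha}\eta_{\alpha\alpha}$. The correlations are $\rho_{12}=-0.12$, $\rho_{34}=-0.33$ and $\rho_{67}=0.16$. Smaller ones are neglected.}
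\label{tab:obs}
\end{table}

\subsection{Constraints from $M_W$ and $\theta_W$}

The electroweak measurements are taken from Ref.~\cite{Gfitter}. The $W$ mass is the May 2026 world average. Like the average used in Ref.~\cite{Blennow}, it excludes the discrepant CDF result. For $s^2_{\rm eff}$ we average the LEP and SLD value $0.23150(16)$, which was not used in Ref.~\cite{Blennow}, with the hadron collider value $0.23149(21)$.

Following Ref.~\cite{Blennow}, we compute the SM predictions from independent inputs and not from a fit. We use the parametrizations of Refs.~\cite{Awramik,Dubovyk} with the inputs of Ref.~\cite{Gfitter}: $M_Z=91.1879(20)$~GeV, $m_t=172.52(60)$~GeV, $M_H=125.13$~GeV, $\alpha_s=0.1177(9)$ and $\Delta\alpha^{(5)}_{\rm had}=0.02758(10)$. The errors from $m_t$, $M_Z$, $\Delta\alpha$ and $\alpha_s$ are $(3.6,\,2.5,\,-1.8,\,-0.6)$~MeV for $M_W$ and $(-1.8,\,-1.4,\,3.5,\,0.3)\cdot10^{-5}$ for $s^2_{\rm eff}$. They determine $\rho_{12}$. Missing higher orders add $4$~MeV and $4.3\cdot10^{-5}$ in quadrature.

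Muon decay gives $G_F=G_\mu(1+x)$, with $x=\eta_{ee}+\eta_{\mu\mu}-B_{e\mu}$. Adding the oblique corrections and using Eq.~(\ref{eq:S}),
\begin{equation}
\frac{\delta M_W}{M_W}=0.20x+0.70X_+-0.20\lambda_+,\qquad
\frac{\delta s_W^2}{s_W^2}=-1.40(x+X_+)+0.86\lambda_+ .
\end{equation}
The angle measured with the lepton $\alpha$ is $s_W^2(1+2\delta g_L^{\ell_\alpha})$. The loop contributions are therefore
\begin{align}
\delta d_1&=0.70X_+-0.20\lambda_+-0.20B_{e\mu},\label{eq:d1}\\
\delta d_2&=-1.40X_++0.86\lambda_++1.40B_{e\mu}+2\sum_\alpha\kappa_\alpha(X_\alpha+\lambda_\alpha),
\end{align}
where $\kappa_\alpha$ is the weight of flavour $\alpha$ in the average. We only need $\kappa_e,\kappa_\mu\le1$ and $\kappa_\tau\le0.1$. Indeed, $A_\tau=0.1439(43)$ from the $\tau$ polarization~\cite{LEP} has weight $0.05$, and the other $\tau$ asymmetries add less than $0.02$.

\subsection{Constraints from $Z$ decays}

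We use $\Gamma_Z$ and $\sigma^0_{\rm had}=12\pi\Gamma_e\Gamma_{\rm had}/(M_Z^2\Gamma_Z^2)$ with the revised LEP luminosity. Their correlation is that of Ref.~\cite{JJ}, plus a small parametric part. The ratios $R_\ell$, $R_b$ and $R_c$ depend only weakly on $\eta$ and are left out.

Each partial width is proportional to $(1+x+\Delta\rho)(g_L^2+g_R^2)$. The logarithmic derivatives of $\Gamma_\ell$, $\Gamma_{\rm had}$ and $\Gamma_Z$ with respect to $s_W^2$ are $-0.59$, $-1.43$ and $-1.06$. Those of $\Gamma_\ell$ and $\Gamma_\nu$ with respect to $g_L$ are $-4.27$ and $4$, and the branching ratios per flavour are $0.0336$ and $0.0668$. With Eq.~(\ref{eq:dg}) we find
\begin{align}
\delta d_3&=1.47X_+-0.06\lambda_+-1.35B_{e\mu},\\
\delta d_4&=-0.28X_+-0.29\lambda_++0.03B_{e\mu}-4.27(X_e+\lambda_e).\label{eq:d4}
\end{align}
The last term is the reason why loops cannot be ignored. For one heavy neutrino mixed only with the electron and $y^2=6\pi$, the $Y^4$ terms contribute $-0.54\,\eta_{ee}$ to $d_4$. The tree-level contribution is $+0.50\,\eta_{ee}$.

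\subsection{Constraints from universality tests}

The ratio $R_{\alpha\beta}=g_\alpha/g_\beta$ of charged current couplings is $1-\eta_{\alpha\alpha}+\eta_{\beta\beta}$ at tree level. For $R_{\mu e}$ we average $1.0010(9)$ from $\pi_{\ell2}$, $0.9978(18)$ from $K_{\ell2}$ and $1.0009(18)$ from $K_{\ell3}$~\cite{Bryman} with $1.0002(11)$ from $\tau$ decays~\cite{HFLAV}. The last value includes the Belle~II measurement and has weight $0.31$.

Leptonic $\tau$ decays also give $R_{\tau\mu}=1.0016(14)$ and $R_{\tau e}=1.0018(14)$~\cite{HFLAV}. Their difference has just been used. Their mean $R^\ell_\tau$ is uncorrelated with it, because the two errors are equal, and has variance $(1.4^2-1.1^2/4)\cdot10^{-6}$. Finally, $R^h_{\tau\mu}$ is the average of $0.996(4)$ from $\tau\to\pi\nu$ and $0.986(8)$ from $\tau\to K\nu$~\cite{HFLAV}. It shares with $R^\ell_\tau$ an error of $0.86\cdot10^{-3}$ from the $\tau$ lifetime, which gives $\rho_{67}$.

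Only the boxes correct these ratios:
\begin{equation}
\delta d_5=0.31(B_{\mu\tau}-B_{e\tau}),\qquad
\delta d_6=\tfrac12(B_{e\tau}+B_{\mu\tau})-B_{e\mu},\qquad \delta d_7=0 .
\end{equation}

\subsection{Unitarity of the CKM matrix}

A CKM element extracted from a decay to an electron is multiplied by $1+x-\eta_{ee}$. Thus $\Delta_{\rm CKM}=|V_{ud}|^2+|V_{us}|^2-1$ equals $2\eta_{\mu\mu}$ at tree level, and
\begin{equation}
\delta d_8=-2B_{e\mu}.
\label{eq:d8}
\end{equation}
We take its value from the fit of Ref.~\cite{Cirigliano} to superallowed, neutron and kaon decays. The $K_{\mu3}$ modes depend on $\eta_{ee}$ instead, but their weight in $\Delta_{\rm CKM}$ is at the percent level and we neglect this difference. Since $\Delta_{\rm CKM}$ is $2.8\sigma$ below zero, we will also give results without it.

\subsection{LFV observables}

Lepton flavour violating (LFV) decays are not part of the fit. For $M_i\gg M_W$ one has $\mathcal B(\mu\to e\gamma)=3\alpha|\eta_{e\mu}|^2/2\pi$~\cite{FHL}. The MEG~II limit of $1.5\cdot10^{-13}$~\cite{MEG} then implies $|\eta_{e\mu}|<6.6\cdot10^{-6}$ at 90\% CL. This is a rescaling of the known bound and we do not count it among our results. The limit derived below from Eq.~(\ref{eq:eta}) is weaker, but it survives cancellations in the amplitude between neutrinos of different masses. Radiative $\tau$ decays are less constraining than Eq.~(\ref{eq:eta})~\cite{Blennow}.

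\section{Results}
\label{sec:res}

In this section $d_k$, $\eta$ and the loop parameters are in units of $10^{-3}$, and $\vec\eta=(\eta_{ee},\eta_{\mu\mu},\eta_{\tau\tau})$. Let $V$ be the covariance matrix of Table~\ref{tab:obs}. At tree level
\begin{equation}
\chi^2=\chi^2_{\rm SM}-2J\cdot\vec\eta+\vec\eta^{\,T}H\vec\eta,\qquad
J=wd,\quad H=wA,\quad w=A^TV^{-1}.
\end{equation}
The blocks of $V$ are at most $2\times2$. Inverting them gives
\begin{equation}
w=\begin{pmatrix}
11.13&-3.529&1.550&1.343&2.687&0.308&-0.018&0\\
11.13&-3.529&1.550&1.343&-2.687&0.273&0.062&7.120\\
0&0&-0.079&0.758&0&-0.581&-0.044&0
\end{pmatrix},
\label{eq:w}
\end{equation}
\begin{equation}
H=\begin{pmatrix}12.354&6.963&0.002\\6.963&26.638&-0.042\\0.002&-0.042&1.048\end{pmatrix},\qquad
J=\begin{pmatrix}3.095\\-9.966\\-0.986\end{pmatrix}.
\label{eq:HJ}
\end{equation}
Extra digits are kept so that the arithmetic can be followed. The vector $J$ is Gaussian with covariance $H$, and its tree-level mean is $H\vec\eta$.

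The minimum of $\chi^2$ over $\vec\eta\ge0$ is at $\vec\eta=(0.25,0,0)$. It lies only $J_e^2/H_{ee}=0.78$ below $\chi^2_{\rm SM}$, which corresponds to $0.9\sigma$. The data no longer show a significant preference for heavy neutrino mixing.

\subsection{Construction of the limits}

Near the boundary of the physical region, the distribution of the profiled $\Delta\chi^2$ depends on the unknown values of the other parameters. We avoid this problem with linear estimators, adapting a known approach to inference under convex constraints~\cite{Donoho,GJN,AK}.

Let $f(\vec\eta)$ be $\eta_{\alpha\alpha}$, $\Tr\eta$ or $\sqrt{\eta_{\alpha\alpha}\eta_{\beta\beta}}$. The last of these bounds $|\eta_{\alpha\beta}|$. Choose a vector $p\ge0$, without reference to the measured central values, such that in every allowed model
\begin{equation}
\langle p\cdot J\rangle\ \ge\ h\cdot\vec\eta\ \ge\ Kf(\vec\eta)
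\label{eq:cert}
\end{equation}
for a fixed vector $h\ge0$ and a constant $K>0$. At tree level we can take $h=Hp$, provided that its entries are non-negative. For the three kinds of $f$, the second inequality holds with $K=h_\alpha$, $K=\min_\alpha h_\alpha$ and $K=2\sqrt{h_\alpha h_\beta}$, respectively. Our limit is
\begin{equation}
f<\frac{\sigma}{K}\,u(z),\qquad \sigma=\sqrt{p^THp},\qquad z=\frac{p\cdot J}{\sigma}.
\label{eq:limit}
\end{equation}
Here $u(z)$ is the upper end of the 95\% CL Feldman--Cousins interval for a non-negative Gaussian mean~\cite{FC}. For $z\ge0$ it equals $z+1.96$. For $z<0$ it solves
\begin{equation}
\Phi(z-u)+\Phi\big(-\sqrt{u^2-2uz}\,\big)=0.05,
\end{equation}
where $\Phi$ is the normal distribution function.

\emph{Coverage.} In both cases $u(z)\ge z+1.645$. The variable $z$ is Gaussian with unit variance, and by Eq.~(\ref{eq:cert}) its mean is at least $Kf/\sigma$. Equation~(\ref{eq:limit}) therefore holds with probability at least 95\% in every allowed model, including those on the boundary.

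\emph{Optimality.} Suppose that, at tree level, Eq.~(\ref{eq:cert}) is saturated at $\vec\eta=p$, that is
\begin{equation}
\sigma^2=Kf(p).
\label{eq:sat}
\end{equation}
Let $U$ be any upper limit on $f$ built from the same observables, with 95\% coverage for all $\vec\eta\ge0$. If the SM is true, then for every $t>0$
\begin{equation}
P(U<t)\le\Phi\left(Kt/\sigma-1.645\right).
\label{eq:opt}
\end{equation}
Indeed, consider $\vec\eta_t=t\,p/f(p)$, for which $f=t$. By coverage, the event $U<t$ has probability at most $0.05$ at this point. The likelihood ratio of $\vec\eta_t$ to the SM is proportional to $\exp(\vec\eta_t\cdot J)$, so it increases with $z$. By Eq.~(\ref{eq:sat}), the mean of $z$ at $\vec\eta_t$ is $Kt/\sigma$. The Neyman--Pearson lemma then shows that, in the SM, the event $U<t$ is at most as probable as $z<Kt/\sigma-1.645$. This is Eq.~(\ref{eq:opt}).

The one-sided limit $(z+1.645)\sigma/K$ saturates Eq.~(\ref{eq:opt}), so no statistic is more sensitive than $z$. We quote the more conservative Eq.~(\ref{eq:limit}) because it is always positive and, like the results of Refs.~\cite{FHL,Blennow}, comes from a two-sided construction.

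\subsection{Tree-level bounds}

The upper half of Table~\ref{tab:cert} lists the vectors $p$ and the resulting limits. In each row $h=Hp\ge0$, and Eq.~(\ref{eq:sat}) holds up to rounding. To check the latter, note that $p_\gamma h_\gamma=0$ for every flavour $\gamma$ on which $f$ does not depend. In addition, $h=(1,1,1)$ for the trace and $p_\alpha h_\alpha=p_\beta h_\beta$ for the off-diagonal entries. All seven estimators are therefore optimal.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $p$ & $h$ & $K$ & $\sigma$ & $z$ & $u(z)$ & Limit\\
\hline\hline
\multicolumn{8}{|c|}{Tree level}\\
\hline
$\eta_{ee}$ & $(1,\,0,\,0)$ & $(12.35,\,6.96,\,0.00)$ & 12.35 & 3.515 & $0.88$ & 2.84 & 0.81\\
$\eta_{\mu\mu}$ & $(0,\,1,\,0.041)$ & $(6.96,\,26.64,\,0.00)$ & 26.64 & 5.161 & $-1.94$ & 0.64 & 0.12\\
$\eta_{\tau\tau}$ & $(0,\,0.0016,\,1)$ & $(0.01,\,0.00,\,1.048)$ & 1.048 & 1.024 & $-0.98$ & 1.12 & 1.09\\
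$\Tr\eta$ & $(0.069,\,0.021,\,0.955)$ & $(1.00,\,1.00,\,1.00)$ & 1.00 & 1.022 & $-0.92$ & 1.16 & 1.19\\
$|\eta_{e\mu}|$ & $(1,\,0.681,\,0.026)$ & $(17.10,\,25.10,\,0.00)$ & 41.4 & 5.847 & $-0.64$ & 1.38 & 0.19\\
$|\eta_{e\tau}|$ & $(0.291,\,0,\,1)$ & $(3.60,\,1.98,\,1.049)$ & 3.88 & 1.448 & $-0.06$ & 1.90 & 0.71\\
$|\eta_{\mu\tau}|$ & $(0,\,0.198,\,1)$ & $(1.38,\,5.23,\,1.040)$ & 4.66 & 1.441 & $-2.05$ & 0.60 & 0.19\\
\hline
\multicolumn{8}{|c|}{One loop, any spectrum, $y^2\le6\pi$}\\
\hline
$\eta_{ee}$ & $(1,\,0,\,0.31)$ & $(11.16,\,6.31,\,0.00)$ & 11.16 & 3.529 & $0.79$ & 2.75 & 0.87\\
$\eta_{\mu\mu}$ & $(0,\,1,\,0.35)$ & $(5.34,\,25.98,\,0.00)$ & 25.98 & 5.171 & $-1.99$ & 0.62 & 0.12\\
$\eta_{\tau\tau}$ & $(0.053,\,0,\,1)$ & $(0.01,\,0.28,\,1.021)$ & 1.021 & 1.041 & $-0.79$ & 1.26 & 1.28\\
$\Tr\eta$ & $(0.137,\,0.0073,\,1.009)$ & $(1.00,\,1.00,\,1.00)$ & 1.00 & 1.146 & $-0.56$ & 1.44 & 1.65\\
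$|\eta_{e\mu}|$ & $(1,\,0.681,\,0.55)$ & $(14.81,\,24.00,\,0.01)$ & 37.7 & 5.872 & $-0.72$ & 1.31 & 0.20\\
$|\eta_{e\tau}|$ & $(0.291,\,0,\,1)$ & $(2.71,\,1.79,\,0.945)$ & 3.20 & 1.448 & $-0.06$ & 1.90 & 0.86\\
$|\eta_{\mu\tau}|$ & $(0,\,0.198,\,1)$ & $(0.52,\,5.10,\,0.966)$ & 4.44 & 1.441 & $-2.05$ & 0.60 & 0.20\\
\hline
\end{tabular}
\caption{Derivation of the 95\% CL limits, in units of $10^{-3}$, from Eqs.~(\ref{eq:HJ}) and (\ref{eq:limit}). The vector $h$ is $Hp$ in the upper half and is given by Eq.~(\ref{eq:h}) in the lower half.}
\label{tab:cert}
\end{table}

\subsection{One-loop bounds}

Loops shift the mean of $J$ by $w\,\delta d$ and leave its covariance unchanged. The weights $\kappa_\alpha$ enter this shift with a negative sign, so we set them to their upper limits. Equations~(\ref{eq:d1})--(\ref{eq:d8}) and (\ref{eq:w}) then give the coefficients of Table~\ref{tab:loop}.

\begin{table}[t]
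\centering\footnotesize
\begin{tabular}{|c|ccc|ccc|ccc|}
\hline
 & $X_e$ & $X_\mu$ & $X_\tau$ & $\lambda_e$ & $\lambda_\mu$ & $\lambda_\tau$ & $B_{e\mu}$ & $B_{e\tau}$ & $B_{\mu\tau}$\\
\hline\hline
$J_e$ & 1.8 & 7.6 & 13.9 & $-18.5$ & $-12.8$ & $-6.4$ & $-9.5$ & $-0.7$ & 1.0\\
$J_\mu$ & 1.8 & 7.6 & 13.9 & $-18.5$ & $-12.8$ & $-6.4$ & $-23.7$ & 1.0 & $-0.7$\\
$J_\tau$ & $-3.56$ & $-0.33$ & $-0.33$ & $-3.45$ & $-0.21$ & $-0.21$ & 0.71 & $-0.29$ & $-0.29$\\
\hline
\end{tabular}
\caption{Coefficients of the loop parameters in the mean of $J$, for the least favourable $\kappa_\alpha$.}
\label{tab:loop}
\end{table}

Consider first $J_e$, the tree-level estimator of $\eta_{ee}$. Equation~(\ref{eq:ineq}) implies $B_{e\mu}\le X_e/8+X_\mu/2$ and $B_{e\tau}\le(X_e+X_\tau)/4$. The terms of order $Y^4$ therefore satisfy
\begin{equation}
\delta\langle J_e\rangle\big|_{Y^4}\ \ge\ 0.4X_e+2.8X_\mu+13.7X_\tau\ \ge\ 0 .
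\end{equation}
They always add to the tree-level signal. No choice of the number of Dirac neutrinos, their masses or their couplings lets these terms weaken the limit on $\eta_{ee}$. This statement does not use the bound on $y$.

For a general $p\ge0$, let $c^X_\alpha$, $c^\lambda_\alpha$ and $c^B_{\alpha\beta}$ be the columns of Table~\ref{tab:loop} contracted with $p$. We drop the boxes with a positive coefficient and replace the others by $(X_\alpha+X_\beta)/4$. We then minimize over $X_\alpha$ and $\lambda_\alpha$ in the region~(\ref{eq:region}), noting that $c^\lambda_\alpha<0$. This proves the first inequality of Eq.~(\ref{eq:cert}) with
\begin{equation}
h_\alpha=(Hp)_\alpha+0.05\,c^\lambda_\alpha
+0.12\min\Big\{0,\;c^X_\alpha+\frac14\sum_{\beta\ne\alpha}\min\big(0,c^B_{\alpha\beta}\big)\Big\}.
\label{eq:h}
\end{equation}
For example, $p=(1,0,0.31)$ gives $h_e=12.355-0.05\cdot19.57-0.12\cdot1.82=11.16$.

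We keep the tree-level $p$ when Eq.~(\ref{eq:h}) gives $h\ge0$. Otherwise we readjust its small components to remove the negative entry. For the trace we solve $h=(1,1,1)$ again. The results are in the lower half of Table~\ref{tab:cert}. The coverage argument applies to them unchanged, but we do not claim that they are optimal. For smaller Yukawa couplings, $0.12$ can be replaced by $y^2/16\pi^2$.

\section{Discussion and conclusions}
\label{sec:sum}

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
 & Ref.~\cite{FHL} & Ref.~\cite{Blennow} & \multicolumn{2}{c|}{This work}\\
 & tree level & tree level & tree level & one loop\\
\hline\hline
$\eta_{ee}$ & 13 & $[0.81,\,14]$ & \textbf{8.1} & 8.7\\
$\eta_{\mu\mu}$ & 2.2 & 1.4 & \textbf{1.2} & 1.2\\
$\eta_{\tau\tau}$ & 28 & \textbf{8.9} & 11 & 13\\
$\Tr\eta$ & -- & 21 & \textbf{12} & 17\\
$|\eta_{e\mu}|$ & 3.4 & 3.4 & \textbf{1.9} & 2.0\\
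$|\eta_{e\tau}|$ & 14 & 8.8 & \textbf{7.1} & 8.6\\
$|\eta_{\mu\tau}|$ & 6.0 & \textbf{1.8} & 1.9 & 2.0\\
\hline
\end{tabular}
\caption{Upper limits in the G-SS from flavour conserving data, in units of $10^{-4}$. Each holds separately at 95\% CL ($2\sigma$ for Ref.~\cite{FHL}). The strongest tree-level limit in each row is in bold.}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} compares our limits with the previous ones. In terms of the mixings $\sqrt{2\eta_{\alpha\alpha}}$, the tree-level bounds are $0.040$, $0.016$ and $0.047$ for $e$, $\mu$ and $\tau$. The total mixing $\sqrt{2\Tr\eta}$ is below $0.049$. Every limit of Ref.~\cite{FHL} in the table is improved, also at one loop.

With respect to Ref.~\cite{Blennow}, the tree-level limits on $\eta_{ee}$, $\Tr\eta$ and $|\eta_{e\mu}|$ are stronger by a factor of $1.7$ to $1.8$. There are smaller gains for $|\eta_{e\tau}|$ and $\eta_{\mu\mu}$. We do not improve on $\eta_{\tau\tau}$ or $|\eta_{\mu\tau}|$. Our bounds also apply to the model with three singlets. There they supersede the dedicated tree-level limits $\Tr\eta<1.9\cdot10^{-3}$ for normal ordering and $1.5\cdot10^{-3}$ for inverted ordering~\cite{Blennow,Naredo}. With only two singlets the dedicated limits on the trace remain stronger.

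The gain on $\eta_{ee}$ comes from the data. With the measurements and predictions of Ref.~\cite{Blennow}, the estimator $J_e/H_{ee}$ is about $(0.7\pm0.35)\cdot10^{-3}$, and Eq.~(\ref{eq:limit}) reproduces their numerically calibrated $1.4\cdot10^{-3}$. With Table~\ref{tab:obs} it is $(0.25\pm0.28)\cdot10^{-3}$. For the trace both the data and the statistic matter. The cut $\Delta\chi^2=3.84$ on the profile of our $\chi^2$ would give $1.5\cdot10^{-3}$.

Several limits benefit from downward fluctuations, as the negative values of $z$ show. By Eq.~(\ref{eq:opt}), no analysis of these observables can have a median limit in the SM below $1.645\,\sigma/K$. This is $4.7\cdot10^{-4}$ for $\eta_{ee}$, $3.2\cdot10^{-4}$ for $\eta_{\mu\mu}$, $1.6\cdot10^{-3}$ for $\eta_{\tau\tau}$ and $1.7\cdot10^{-3}$ for the trace. The entries with a muon index rely on the CKM deficit, here as in Ref.~\cite{Blennow}. Removing $\Delta_{\rm CKM}$ changes only $H_{\mu\mu}$ and $J_\mu$, to $12.40$ and $0.57$. The tree-level limits on $\eta_{\mu\mu}$ and $\Tr\eta$ then become $6.0\cdot10^{-4}$ and $1.3\cdot10^{-3}$. Those on $\eta_{ee}$ and $|\eta_{e\tau}|$ do not use this input at all.

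Finally, the conclusion of Ref.~\cite{Loop} that heavy neutrino loops are negligible extends only in part to the general Seesaw. The limits in the electron and muon sectors move by less than 10\% for any pseudo-Dirac spectrum. The limit on the trace relaxes by up to 40\% in our treatment. The main reason is Eq.~(\ref{eq:d4}): the correction to the $Zee$ vertex lowers $\sigma^0_{\rm had}$ and can hide mixing with the $\tau$. Even in this least favourable case, the bounds on $\eta_{ee}$ and $\Tr\eta$ are stronger than those previously available at tree level.

\begin{thebibliography}{99}
\bibitem{Minkowski} P.~Minkowski, Phys. Lett. B \textbf{67}, 421 (1977).
\bibitem{MV} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D \textbf{34}, 1642 (1986).
\bibitem{KS} J.~Kersten and A.~Yu.~Smirnov, Phys. Rev. D \textbf{76}, 073005 (2007), arXiv:0705.3221.
\bibitem{MPW} K.~Moffat, S.~Pascoli and C.~Weiland, arXiv:1712.07611.
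\bibitem{LL} P.~Langacker and D.~London, Phys. Rev. D \textbf{38}, 886 (1988).
\bibitem{NRT} E.~Nardi, E.~Roulet and D.~Tommasini, Phys. Lett. B \textbf{327}, 319 (1994).
\bibitem{MUV} S.~Antusch, C.~Biggio, E.~Fernandez-Martinez, M.~B.~Gavela and J.~Lopez-Pavon, JHEP \textbf{10}, 084 (2006).
\bibitem{AF} S.~Antusch and O.~Fischer, JHEP \textbf{10}, 094 (2014), arXiv:1407.6607.
\bibitem{FHL} E.~Fernandez-Martinez, J.~Hernandez-Garcia and J.~Lopez-Pavon, JHEP \textbf{08}, 033 (2016), arXiv:1605.08774.
\bibitem{Blennow} M.~Blennow, E.~Fern\'andez-Mart\'inez, J.~Hern\'andez-Garc\'ia, J.~L\'opez-Pav\'on, X.~Marcano and D.~Naredo-Tuero, JHEP \textbf{08}, 030 (2023), arXiv:2306.01040.
\bibitem{Loop} E.~Fernandez-Martinez, J.~Hernandez-Garcia, J.~Lopez-Pavon and M.~Lucente, JHEP \textbf{10}, 130 (2015), arXiv:1508.03051.
\bibitem{Akhmedov} E.~Akhmedov, A.~Kartavtsev, M.~Lindner, L.~Michaels and J.~Smirnov, JHEP \textbf{05}, 081 (2013), arXiv:1302.1872.
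\bibitem{BKPS} J.~Bernab\'eu, J.~G.~K\"orner, A.~Pilaftsis and K.~Schilcher, Phys. Rev. Lett. \textbf{71}, 2695 (1993).
\bibitem{IP} A.~Ilakovac and A.~Pilaftsis, Nucl. Phys. B \textbf{437}, 491 (1995), arXiv:hep-ph/9403398.
\bibitem{Abada} A.~Abada, J.~Kriewald, E.~Pinsard, S.~Rosauro-Alcaraz and A.~M.~Teixeira, arXiv:2307.02558.
\bibitem{Broncano} A.~Broncano, M.~B.~Gavela and E.~E.~Jenkins, Phys. Lett. B \textbf{552}, 177 (2003).
\bibitem{ZZ} D.~Zhang and S.~Zhou, JHEP \textbf{09}, 163 (2021), arXiv:2107.12133.
\bibitem{CKM} A.~Crivellin, F.~Kirk and C.~A.~Manzari, JHEP \textbf{12}, 031 (2022), arXiv:2208.00020.
\bibitem{CF} R.~Coy and M.~Frigerio, Phys. Rev. D \textbf{99}, 095040 (2019), arXiv:1812.03165.
\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys. Rev. D \textbf{46}, 381 (1992).
\bibitem{Gfitter} Y.~Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.
\bibitem{Awramik} M.~Awramik, M.~Czakon, A.~Freitas and G.~Weiglein, Phys. Rev. D \textbf{69}, 053006 (2004), updated in arXiv:hep-ph/0311148.
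\bibitem{Dubovyk} I.~Dubovyk, A.~Freitas, J.~Gluza, T.~Riemann and J.~Usovitsch, JHEP \textbf{08}, 113 (2019), arXiv:1906.08815.
\bibitem{LEP} S.~Schael {\it et al.}, Phys. Rept. \textbf{427}, 257 (2006), arXiv:hep-ex/0509008.
\bibitem{JJ} P.~Janot and S.~Jadach, Phys. Lett. B \textbf{803}, 135319 (2020), arXiv:1912.02067.
\bibitem{Bryman} D.~Bryman, V.~Cirigliano, A.~Crivellin and G.~Inguglia, Ann. Rev. Nucl. Part. Sci. \textbf{72}, 69 (2022), arXiv:2111.05338.
\bibitem{HFLAV} S.~Banerjee {\it et al.} (HFLAV), arXiv:2411.18639.
\bibitem{Cirigliano} V.~Cirigliano, A.~Crivellin, M.~Hoferichter and M.~Moulson, Phys. Lett. B \textbf{838}, 137748 (2023), arXiv:2208.11707.
\bibitem{MEG} K.~Afanaciev {\it et al.} (MEG~II), arXiv:2504.15711.
\bibitem{Donoho} D.~L.~Donoho, Ann. Statist. \textbf{22}, 238 (1994).
\bibitem{GJN} A.~Goldenshluger, A.~Juditsky and A.~Nemirovski, Electron. J. Statist. \textbf{9}, 1645 (2015).
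\bibitem{AK} T.~B.~Armstrong and M.~Koles\'ar, Econometrica \textbf{86}, 655 (2018).
\bibitem{FC} G.~J.~Feldman and R.~D.~Cousins, Phys. Rev. D \textbf{57}, 3873 (1998).
\bibitem{Naredo} D.~Naredo-Tuero, arXiv:2405.13760.
\end{thebibliography}

\end{document}
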